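\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\minsupp}{minsupp}
\DeclareMathOperator{\ran}{range}
\DeclareMathOperator{\suc}{succ}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\tg}{tag}

\begin{document}
\title[A quasi-minimal space tight by range and with constants]{A short construction of a quasi-minimal space tight by range and with constants}
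\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manoussakis and Pelczar-Barwacz proved that there is a reflexive Banach space with an unconditional basis which is quasi-minimal, tight by range and tight with constants. We give a simpler proof. Our example is also a modified mixed Tsirelson space with a coding, but some weights are withheld from the coding function. Quasi-minimality then follows from an insertion into the tree of a norming functional, and one lemma supplies all the estimates on rapidly increasing sequences.
\end{abstract}
\maketitle

\section*{Introduction}

Gowers' classification program \cite{g2} asks for a list of hereditary classes of Banach spaces, described by the operators they admit, such that every space has a subspace in one of them. Ferenczi and Rosendal \cite{fr1} developed it through dichotomies which set a form of minimality against a form of tightness.

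We need three of these notions. All subspaces below are closed and infinite dimensional. A space is \emph{quasi-minimal} if any two of its subspaces have further subspaces isomorphic to each other. A space with a basis $(e_i)$ is \emph{tight by range} if no block subspace $[y_n]$ embeds into $[e_i: i\notin\bigcup_n\ran y_n]$. It is \emph{tight with constants} if for each subspace $Y$ there are intervals $I_1<I_2<\dots$ such that, for every $K$, there is no $K$-embedding of $Y$ into $[e_i:i\notin I_K]$.

The list of \cite{fr1} has six main classes, and known spaces were placed in four of them in \cite{fr1,fr2}. Ferenczi and Schlumprecht \cite{fs} found an example in a fifth. The remaining class, type (4), consists of the quasi-minimal spaces with an unconditional basis that are tight by range. Its first member is due to Argyros, Manoussakis and Pelczar-Barwacz \cite{amp}. Manoussakis and Pelczar-Barwacz \cite{mp} observed that this space is locally minimal, hence not tight with constants, and proved the following.

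\begin{theorem}[\cite{mp}]\label{main}
There is a reflexive Banach space with an unconditional basis which is quasi-minimal, tight by range and tight with constants.
\end{theorem}

We prove Theorem \ref{main} with a different space. The general plan is that of \cite{mp}. One works in a modified mixed Tsirelson space \cite{adkm,adm}, and applies the coding of Maurey and Rosenthal \cite{mr} and Gowers and Maurey \cite{gm} to unions of intervals of limited complexity, which we call masks. Masks can separate two sequences with disjoint ranges, but not two finely interlaced ones. The use of interlaced pairs goes back to \cite{amp}. Two changes shorten the argument.

The first concerns quasi-minimality, the long part of \cite{mp}. There the equivalent sequences are built from dependent sequences, and a norming functional goes through four reductions before its nodes can be replaced. Here they are plain averages, at levels which the coding function never takes as values. We make no preliminary reductions. At each node of such a level we insert the functional we want by taking a pointwise maximum, at the price of one coordinate. It remains to count the pairs that are cut by a mask, a step related to the fourth reduction of \cite{mp}.

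The second is that an operation of level $j$ may act only on $[j,\infty)$. The estimates on rapidly increasing sequences, which \cite{mp} adapts from \cite{adm}, then reduce to Lemma \ref{basic}, proved here in full. A single parameter sequence suffices, and the coding function needs no growth condition.

Apart from standard facts on block bases, we quote only James' criterion for reflexivity and the criterion for tightness with constants from \cite{fr1}, which \cite{mp} uses in the same way. Section 1 fixes notation. Section 2 defines the space and proves the basic estimates. Section 3 proves the three properties in Theorem \ref{main}.

\section{Preliminaries}

Vectors and functionals are real functions on $\N=\{1,2,\dots\}$, with the usual pairing $f(x)$. Products, inequalities and the maximum $\vee$ are pointwise. We write $Ex$ for the restriction of $x$ to $E\subset\N$, and $\ran x$ for the smallest interval containing $\supp x$. Our basis will be $1$-unconditional. Thus a block sequence $(x_n)$ may always be replaced by $(|x_n|)$, and equivalence of block sequences may be tested on non-negative coefficients.

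We use the Schreier families in their modified form, cf.\ \cite{adkm}. The family $\Sch_0$ consists of the sets with at most one element. A set $F$ is in $\Sch_{n+1}$ if, for some $p\in\N$, it is contained in $[p,\infty)$ and is a union of $p$ members of $\Sch_n$. So $\Sch_n\subset\Sch_{n+1}$, and a non-empty $F\in\Sch_{n+1}$ is a union of $\min F$ members of $\Sch_n$. Induction on $a$ gives
\begin{equation}\label{S}
F\in\Sch_a,\quad G_t\in\Sch_b,\quad G_t\subset[t,\infty)\ \ (t\in F)\quad\Longrightarrow\quad \bigcup_{t\in F}G_t\in\Sch_{a+b}.
\end{equation}
Taking $b=0$, we see that $\Sch_a$ is stable under deleting points and moving points to the right.

A finite family of disjointly supported functionals is \emph{$\Sch_a$-allowable} if the minima of the supports of its non-zero members form a set in $\Sch_a$. By \eqref{S}, this survives restriction of the members. Moreover, splitting each member into an $\Sch_b$-allowable family produces an $\Sch_{a+b}$-allowable family.

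Given intervals $I_1<I_2<\dots$ and finitely supported weights $a_i\ge0$ with sum $1$, put
\[
a(F)=\sum\{a_i: I_i\cap F\ne\emptyset\}.
\]
This is subadditive in $F$. We speak of \emph{$(n,\e)$-weights} if $\{\min I_i:a_i>0\}\in\Sch_n$ and $a(F)\le\e$ for all $F\in\Sch_{n-1}$. These are the coefficients of the special convex combinations of \cite{ad}.

\begin{lemma}\label{scc}
Every sequence of intervals $I_1<I_2<\dots$ carries $(n,\e)$-weights, for all $n\ge1$ and $\e>0$.
\end{lemma}
\begin{proof}
Fix an integer $p\ge2/\e$. For $n=1$, give weight $1/p$ to $p$ intervals beyond $p$. To pass from $n$ to $n+1$, put $K_0=p$. For $s=1,\dots,p$ choose $(n,1/(pK_{s-1}))$-weights $a^s$ on intervals beyond $K_{s-1}$, and let $K_s$ be the last point of the intervals used. Let $a$ be the mean of $a^1,\dots,a^p$. The minima of its intervals form a set in $\Sch_{n+1}$.

Let $F\in\Sch_n$ with $a(F)>0$, and let $s\ge1$ be least with $\min F\le K_s$. Then $a^r(F)=0$ for $r<s$. Since $F$ is a union of $K_s$ members of $\Sch_{n-1}$, we have $a^r(F)\le1/p$ for $r>s$. Hence $a(F)\le2/p$.
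\end{proof}

\section{Definition of the space $\X$}

Put $m_j=2^{2^j}$. Then $m_1=4$, $m_{j+1}=m_j^2$, and
\begin{equation}\label{par}
(2^j+2)\,m_{j-1}\le m_j-2\qquad(j\ge3).
\end{equation}
Fix an injection $\sigma$ from the finite sequences of finite subsets of $\N$, including the empty sequence, into $4\N$. For a finite set $M$, let $\partial M$ be the set of endpoints of its maximal intervals. An interval that meets $M$ and misses $\partial M$ is contained in $M$.

\begin{definition}[Masks and special sequences]
A finite set $M\subset\N$ is a \emph{$j$-mask} if there is a \emph{witness} $G\in\Sch_{m_j}$ such that
\[
\partial M\cap(N,N']\in\Sch_N\quad\text{for every interval $(N,N']$ disjoint from $G$.}
\]
A sequence $(M_t)_{t\in\N}$ is \emph{special} if each $M_t$ is a $j_t$-mask, where $j_t=\sigma(M_1,\dots,M_{t-1})$.
\end{definition}

\begin{definition}[The norming set]
Let $W_0=\{0\}\cup\{e_n^*:n\in\N\}$. Let $W_1,W_2,\dots$ be the smallest sets with the following property, where $W=\bigcup_{j\ge0}W_j$. If $j\ge1$ and $(f_t)_{t\in A}$ is an $\Sch_{m_j}$-allowable family in $W$ supported in $[j,\infty)$, then
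\[
\frac1{m_j}\sum_{t\in A}f_t\in W_j,
\]
provided that either
\begin{enumerate}
\item[($\alpha$)] $j$ is even, or
\item[($\beta$)] $j$ is odd and, for some special sequence $(M_t)$ and all $t\in A$, we have $j_t>j$, $f_t\in W_{j_t}$ and $\supp f_t\subset M_t$.
\end{enumerate}
Members of $W_j$ are said to have \emph{level} $j$. The space $\X$ is the completion of $c_{00}$ under the norm $\norm{x}=\sup_{f\in W}f(|x|)$.
\end{definition}

The unit vectors form a normalized $1$-unconditional basis of $\X$. By induction, each $W_j$ consists of non-negative functionals and is closed under restriction to subsets of $\N$. We also use the lattice norms
\[
\norm{x}_r=\sup\Big\{\sum_{f\in\mc F}f(|x|):\ \mc F\subset W\text{ is $\Sch_r$-allowable}\Big\},
\]
which increase with $r$ from $\norm{x}_0=\norm{x}$. By ($\alpha$),
\begin{equation}\label{lower}
\norm{x}_{m_j}\le m_j\norm{x}\qquad\text{if $j$ is even and }\supp x\subset[j,\infty).
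\end{equation}
By \eqref{S}, if $\mc F$ is $\Sch_r$-allowable and its members have levels in $[k,l]$, where $k\ge1$, then
\begin{equation}\label{upper}
\sum_{f\in\mc F}f(|x|)\le\frac1{m_k}\norm{x}_{r+m_l}.
\end{equation}

Recording how a non-zero $f\in W$ is built gives a \emph{tree-analysis} $(f_\gamma)$, a finite tree of non-zero functionals with $f$ at the root. Each node has a level $\lev(\gamma)$. The leaves have level $0$, and at any other node $f_\gamma=m_{\lev(\gamma)}^{-1}\sum_{\beta\in\suc(\gamma)}f_\beta$, as in ($\alpha$) or ($\beta$). We put
\[
t_\gamma=\minsupp f_\gamma,\qquad \tg(\gamma)=\prod_{\beta\prec\gamma}m_{\lev(\beta)}^{-1}.
\]
A successor $\beta$ of a node of odd level has its level in $4\N$, and comes with a $\lev(\beta)$-mask $M_\beta\supset\supp f_\beta$. For all other nodes we set $M_\beta=\N$. Finally, the root has depth $0$, and
\begin{align*}
\mc T_j&=\{\gamma:\ \gamma\text{ has depth at most $2^j$, and }\lev(\beta)<j\text{ for all }\beta\prec\gamma\},\\
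\mc A_j&=\{\gamma\in\mc T_j:\ \lev(\gamma)=j\}.
\end{align*}

The next lemma is the usual James-type blocking argument, cf.\ \cite{s} and \cite[Lemma 4.5]{adm}.

\begin{lemma}\label{james}
Let $(x_n)$ be a block sequence of non-negative vectors and let $r\in\N$. There is $v=\sum_{n\in A}c_nx_n$ with all $c_n>0$ such that, for $p=\minsupp v$,
\[
p>r,\qquad\{\minsupp x_n:n\in A\}\in\Sch_{p-1},\qquad \norm{v}_r\le1,\qquad\norm{v}\ge1/34 .
\]
\end{lemma}
\begin{proof}
Fix an even $j$ with $m_j\ge(r+1)(2^j+1)$. We may assume that the $x_n$ are normalized and supported in $(m_j,\infty)$. Say that $\sum_{n\in A}c_nx_n$, with $c_n>0$, has \emph{order} $s$ if $\{\minsupp x_n:n\in A\}\in\Sch_s$. It suffices to find $v$ of order $m_j$ with $\norm v_r\le17$ and $\norm v\ge1/2$. Suppose there is none.

We show, for $d=0,\dots,2^j+1$, that there is a block sequence $(v_n)$ of convex combinations of the $x_n$, each of order $d(r+1)$ and norm at most $2^{-d}$. For $d=0$ take $(x_n)$. Given $(v_n)$ for some $d\le 2^j$, let $v=\sum a_nv_n$, with $(r+1,1/m_j)$-weights on any tail of $(\ran v_n)$. Then $v$ has order $(d+1)(r+1)\le m_j$.

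Let $\mc F\subset W$ be $\Sch_r$-allowable, and let $F$ be the set of minima of its supports. If $\ran v_n$ misses $F$, then fewer than $\minsupp v_n$ members of $\mc F$ meet $\ran v_n$. In that case $\sum_{\mc F}f(v_n)\le\norm{v_n}_1\le16\cdot2^{-d}$, by \eqref{lower} at level $2$. The other $n$ have total weight at most $1/m_j$, and for them $\sum_{\mc F}f(v_n)\le m_j2^{-d}$. So $\norm{2^dv}_r\le17$, and our assumption gives $\norm v<2^{-d-1}$. This completes the induction.

For $d=2^j+1$ we obtain a convex combination of order $m_j$ and norm less than $1/m_j$. This contradicts \eqref{lower}.
\end{proof}

\begin{definition}[RIS and averages]
A sequence $(x_i)$ of non-zero, non-negative vectors is a \emph{rapidly increasing sequence} (RIS) if there are $1\le N_1<N_2<\dots$ with
\[
\supp x_i\subset I_i=(N_i,N_{i+1}]\qquad\text{and}\qquad\norm{x_i}_{2m_{N_i}}\le1.
\]
For $j\ge3$, a \emph{$j$-average} of this RIS is a vector $u=\frac{m_j}2\sum_ia_ix_i$, where $(a_i)$ are $(m_j-1,m_j^{-2})$-weights on the intervals $I_i$ with $N_i>j$.
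\end{definition}

By Lemma \ref{scc}, every RIS has $j$-averages for all $j\ge3$. If $j$ is even and $x_i^*\in W$ is supported in $\supp x_i$, then $(x_i^*)_{a_i>0}$ is $\Sch_{m_j-1}$-allowable, and
\begin{equation}\label{norming}
u^*=\frac1{m_j}\sum_{a_i>0}x_i^*\in W_j,\qquad u^*(u)=\frac12\sum_ia_ix_i^*(x_i).
\end{equation}
The following lemma plays the role of the estimates on such vectors in \cite{gm,ad,adm}.

\begin{lemma}\label{basic}
Let $u=\frac{m_j}2\sum_ia_ix_i$ be a $j$-average.
\begin{enumerate}
\item[(a)] If $\mc F$ is $\Sch_{m_j-2}$-allowable and each member has level $0$ or level greater than $j$, then $\sum_{\mc F}f(u)\le1/m_j$.
\item[(b)] Let $\mc F\subset W$ be $\Sch_{2m_{j-1}}$-allowable, and collect $\mc A_j$ from tree-analyses of all its members. Then $(f_\gamma)_{\gamma\in\mc A_j}$ is $\Sch_{m_j-2}$-allowable, and for $0\le v\le u$,
\[
\sum_{f\in\mc F}f(v)\le\sum_{\gamma\in\mc A_j}\tg(\gamma)f_\gamma(v)+\frac2{m_j}.
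\]
\item[(c)] For every $\phi:\N\to[0,1]$,
\[
\norm{\phi u}_{2m_{j-1}}\le\frac12\sum_ia_i\norm{\phi x_i}_{2m_j}+\frac2{m_j}.
\]
In particular, $\norm u_{2m_{j-1}}\le1$.
\item[(d)] If $k<j$ and $\mc F$ is $\Sch_{m_{j-1}}$-allowable, with levels greater than $k$ and different from $j$, then $\sum_{\mc F}f(u)\le2/m_{k+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $\norm{x_i}_{2m_j}\le1$ whenever $a_i>0$.

(a) Let $F$ be the set of minima of the supports, and let $a_i>0$. If $I_i$ misses $F$, then every member of $\mc F$ meeting $I_i$ starts at or before $N_i$. Such a member is not a unit vector, and its level is at most $N_i$. So \eqref{upper} gives $\sum_{\mc F}f(x_i)\le1/m_{j+1}=m_j^{-2}$. The other $i$ have total weight at most $m_j^{-2}$, and for them $\sum_{\mc F}f(x_i)\le1$. Adding up proves (a).

(b) We have $\sum_{\mc F}f=\sum\tg(\gamma)f_\gamma$, where $\gamma$ runs over the terminal nodes of the trees $\mc T_j$. These nodes are reached from $\mc F$ by $2^j$ rounds of splitting into $\Sch_{m_{j-1}}$-allowable families. By \eqref{par} they form an $\Sch_{m_j-2}$-allowable family. Those of level $j$ make up $\mc A_j$. Those of level $0$ or greater than $j$ contribute at most $1/m_j$, by (a). The rest have depth $2^j$, so their tags are at most $4^{-2^j}=m_j^{-2}$. They contribute at most $m_j^{-2}\norm u_{m_j}\le1/m_j$.

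(c) Apply (b) to $v=\phi u$, and observe that by \eqref{upper},
\begin{equation}\label{levelj}
\sum_{\gamma\in\mc A_j}f_\gamma(\phi u)\le\frac1{m_j}\norm{\phi u}_{2m_j}\le\frac12\sum_ia_i\norm{\phi x_i}_{2m_j}.
\end{equation}

(d) The levels below $j$ contribute at most $1/m_{k+1}$, by \eqref{upper} and (c). The levels above $j$ contribute at most $1/m_j\le 1/m_{k+1}$, by (a).
\end{proof}

\begin{remark}\label{again}
An $l$-average is supported in $(l,\infty)$. So any sequence of $l$-averages with $l\to\infty$ has a subsequence $(u_i)$ in which $u_i$ is an $l_i$-average supported in some $(N_i,N_{i+1}]$ with $l_i>N_i$. By (c), this subsequence is again a RIS.
\end{remark}

\begin{proposition}\label{refl}
The space $\X$ is reflexive.
\end{proposition}
\begin{proof}
By James' theorem \cite{j}, a space with an unconditional basis is reflexive unless some block sequence is equivalent to the basis of $c_0$ or $\ell_1$. The first case is excluded by \eqref{lower}. By Lemma \ref{james}, the span of any non-negative block sequence contains a RIS with norms at least $1/34$. By Lemma \ref{basic}(c), this RIS has convex combinations of norm at most $2/m_j$ for every $j\ge3$. This excludes the second case.
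\end{proof}

\section{Properties of the space $\X$}

A basis is \emph{strongly asymptotically $\ell_1$} if there is $C$ such that, for each $n$, any $n$ disjointly supported normalized vectors lying far enough along the basis are $C$-equivalent to the basis of $\ell_1^n$. By \cite[Proposition 4.2]{fr1}, a space with such a basis that contains no copy of $\ell_1$ is tight with constants. Our basis has this property with $C=16$, by \eqref{lower}. So Proposition \ref{refl} gives the following.

\begin{theorem}
The space $\X$ is tight with constants.
\end{theorem}

We turn to quasi-minimality, where we use the even levels outside the range of $\sigma$.

\begin{theorem}
The space $\X$ is quasi-minimal.
\end{theorem}
\begin{proof}
It is enough to consider subspaces $Y$ and $Z$ spanned by non-negative block sequences. Put $c=1/70$. We make three choices.
\begin{enumerate}
\item[(A)] Applying Lemma \ref{james} alternately in $Y$ and $Z$ and halving the vectors, we get a RIS $x_n=p_n+q_n$ with $p_n\in Y$, $q_n\in Z$, $0\le p_n,q_n$, disjoint supports, and $\norm{p_n},\norm{q_n}>c$. Let $R_n=\ran x_n$. Pick $q_n^*\in W$ supported in $\supp q_n$ with $q_n^*(q_n)>c$.
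\item[(B)] By Remark \ref{again}, there is a RIS of $l_i$-averages $u_i=\frac{m_{l_i}}2\sum_nb_{in}x_n$, with intervals $I_i=(N_i,N_{i+1}]$ and even $l_i>N_i$. Let $h_i=m_{l_i}^{-1}\sum_{b_{in}>0}q_n^*\in W$.
\item[(C)] Take $j_k$-averages $w_1<w_2<\dots$ of $(u_i)$, where $6\le j_1<j_2<\dots$ and $j_k\equiv2\pmod4$.
\end{enumerate}
Write $w_k=y_k+z_k$, where $y_k\in Y$ collects the $p_n$ and $z_k\in Z$ collects the $q_n$. Let $z_k^*=m_{j_k}^{-1}\sum h_i$, the sum being over the $u_i$ that occur in $w_k$. By \eqref{norming}, $z_k^*\in W$ and $\norm{z_k}\ge z_k^*(z_k)\ge c/4$.

We shall show that for every $f\in W$ there is $g\in W$ with
\begin{equation}\label{goal}
f(w_k)\le\frac1c\,g(z_k)+\frac4{m_{j_k}}\qquad\text{for all }k.
\end{equation}
Since $\sum_k4/m_{j_k}\le1$, this gives, for all finitely supported $\lambda_k\ge0$,
\[
\Big\|\sum\lambda_kz_k\Big\|\le\Big\|\sum\lambda_kw_k\Big\|\le\frac1c\Big\|\sum\lambda_kz_k\Big\|+\max_k\lambda_k\le\frac5c\Big\|\sum\lambda_kz_k\Big\|.
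\]
The same argument applies to $(y_k)$. Hence $(y_k)$ and $(z_k)$ are equivalent, which proves the theorem.

\medskip
\textbf{Insertion.} Fix a tree-analysis of $f\ne0$. We define $g_\gamma$ from the leaves towards the root. At a leaf put $g_\gamma=0$. At a node of level $l\ge1$ put
\[
\tilde g_\gamma=\frac1{m_l}\bigvee_{\beta\in\suc(\gamma)}M_\beta g_\beta,\qquad
g_\gamma=\begin{cases}(\tilde g_\gamma\vee z_k^*)|_{(t_\gamma,\infty)}&\text{if $l=j_k$ for some $k$,}\\ \tilde g_\gamma&\text{otherwise.}\end{cases}
\]
We check by induction that $g_\gamma\in W_{\lev(\gamma)}$ and $\supp g_\gamma\subset[t_\gamma,\infty)$. A maximum of non-negative functionals is a sum of disjoint restrictions of them. The minima of the supports have only moved to the right, and the levels and masks of the successors are unchanged. Hence $\tilde g_\gamma\in W_l$.

Now let $l=j_k$. The set $\{t_\beta:\beta\in\suc(\gamma)\}$ is in $\Sch_{m_l}$ and has minimum $t_\gamma$, so it is a union of $t_\gamma$ members of $\Sch_{m_l-1}$. The $h_i$ in $z_k^*$ are $\Sch_{m_l-1}$-allowable, so they add one more such set. After restriction to $(t_\gamma,\infty)$, the minima of all the disjoint pieces form a union of $t_\gamma+1$ members of $\Sch_{m_l-1}$ inside $[t_\gamma+1,\infty)$. This set is in $\Sch_{m_l}$. Since $l$ is even, $g_\gamma\in W_l$.

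Let $g$ be the functional obtained at the root. For every node $\gamma$ of level $j_k$,
\begin{equation}\label{dom}
g\ge\tg(\gamma)\,z_k^*\quad\text{on}\quad D_\gamma=(t_\gamma,\infty)\cap\bigcap_{\beta\prec\gamma}M_\beta .
\end{equation}
Here we used that $t_\beta\le t_\gamma$ for $\beta\prec\gamma$, and that $M_\gamma=\N$ because $j_k\notin4\N$.

\medskip
\textbf{Comparison.} Fix $k$ and drop it from the notation, so that $j=j_k$ and $w=\frac{m_j}2\sum a_iu_i$. Only those $i$ and $n$ that occur in $w$ are considered below. Each $n$ occurs in just one $u_i$, and we put $\mu_n=a_ib_{in}$, so $\sum\mu_n=1$. Let
\[
\phi=\sum_{\gamma\in\mc A_j}\tg(\gamma)\,1_{\supp f_\gamma},\qquad\phi_n=\max_{R_n}\phi\le1 .
\]
Apply Lemma \ref{basic}(b) and \eqref{levelj} to $w$. Then apply Lemma \ref{basic}(c) to each $u_i$, which is possible since $l_i>j$. We get
\begin{equation}\label{fw}
f(w)\le\frac12\sum_ia_i\norm{\phi u_i}_{2m_j}+\frac2{m_j}\le\frac14\sum_n\mu_n\phi_n+\frac3{m_j}.
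\end{equation}
Call $n$ \emph{good} if $R_n\subset D_\gamma$ for every $\gamma\in\mc A_j$ such that $\supp f_\gamma$ meets $R_n$, and \emph{bad} otherwise. For good $n$, \eqref{dom} gives $g\ge\phi_nz^*$ on $R_n$. Since $z^*(R_nz)=\frac14\mu_nq_n^*(q_n)$, we obtain
\begin{equation}\label{gz}
g(z)\ge\frac c4\sum_{n\text{ good}}\mu_n\phi_n .
\end{equation}
So \eqref{goal} follows from \eqref{fw} and \eqref{gz} once we show that $\sum_{n\text{ bad}}\mu_n\le2/m_j$.

\medskip
\textbf{Counting the bad indices.} Let $\mc B$ be the set of $\beta\in\mc T_j$ with $\lev(\beta)<j$ and $M_\beta\ne\N$. For $\beta\in\mc B$, let $G_\beta\in\Sch_{m_{j-1}}$ be a witness for $M_\beta$. Put
\[
H=\{t_\gamma:\gamma\in\mc T_j\}\cup\bigcup_{\beta\in\mc B}\big(G_\beta\cap[t_\beta,\infty)\big).
\]
The nodes of $\mc T_j$ at depth $d$ form an $\Sch_{dm_{j-1}}$-allowable family. By \eqref{S} and \eqref{par}, each depth contributes two members of $\Sch_{m_j-2}$ to $H$. Therefore $a(H)\le2(2^j+1)m_j^{-2}\le1/m_j$.

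Fix $i$ with $I_i\cap H=\emptyset$, and let $\mc B_i=\{\beta\in\mc B:t_\beta\le N_i\}$. For $\beta\in\mc B_i$ the interval $I_i$ misses $G_\beta$, so
\[
\partial M_\beta\cap I_i\in\Sch_{N_i}\subset\Sch_{m_{l_i}-2}.
\]
Nodes of equal depth have disjoint supports, so $|\mc B_i|\le2^jN_i\le m_{l_i}$. Hence those $n$ in $u_i$ for which $R_n$ meets some $\partial M_\beta$, $\beta\in\mc B_i$, have total weight $\sum b_{in}\le m_{l_i}\cdot m_{l_i}^{-2}\le1/m_j$.

Every other $n$ in $u_i$ is good. Indeed, let $\gamma\in\mc A_j$ and suppose that $\supp f_\gamma$ meets $R_n\subset I_i$. As $t_\gamma\notin I_i$, we have $t_\gamma\le N_i$, so $R_n\subset(t_\gamma,\infty)$. If $\beta\prec\gamma$ and $M_\beta\ne\N$, then $\beta\in\mc B_i$. The interval $R_n$ meets $M_\beta\supset\supp f_\gamma$ and misses $\partial M_\beta$, so $R_n\subset M_\beta$. Thus $R_n\subset D_\gamma$. Altogether, $\sum_{n\text{ bad}}\mu_n\le a(H)+1/m_j\le2/m_j$.
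\end{proof}

For sequences with disjoint ranges, on the other hand, there are enough masks to separate them.

\begin{theorem}
The space $\X$ is tight by range.
\end{theorem}
\begin{proof}
Suppose that $(y_n)$ is a normalized block sequence and that $T$ embeds $[y_n]$ into $[e_i:i\notin\bigcup_n\ran y_n]$. By reflexivity, $(Ty_n)$ is weakly null. Pass to a subsequence, truncate the vectors $Ty_n$ by a gliding hump argument, and take absolute values. This gives equivalent non-negative block sequences $(y_n)$ and $(z_n)$ such that $x_n=y_n+z_n$ is a block sequence and $z_n$ vanishes on $\ran y_n$.

For a finite sum $x=\sum c_nx_n$ with $c_n>0$, put
\[
x'=\sum c_ny_n,\qquad x''=\sum c_nz_n,\qquad M(x)=\bigcup\ran y_n ,
\]
all taken over the same $n$. Then $x'$ is supported in $M(x)$ and $x''$ vanishes there. The ratio $\norm{x'}/\norm{x''}$ is bounded above and away from zero. We shall contradict this.

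\medskip
\textbf{A special sequence.} Lemma \ref{james} gives a RIS $(v_i)$ of blocks of $(x_n)$ with $\norm{v_i}\ge1/34$, so that $\norm{v_i'}>c$ for some $c>0$. With $p_i=\minsupp v_i$, it also shows that $\partial M(v_i)$ is a union of two members of $\Sch_{p_i-1}$, formed by left and by right endpoints. Hence $\partial M(v_i)\in\Sch_{p_i}$.

If $u$ is a $j$-average of $(v_i)$, then $M(u)$ is a $j$-mask, with witness $G=\{p_i:v_i\text{ occurs in }u\}$. Indeed, an interval $(N,N']$ that misses $G$ meets the range of at most one of these $v_i$, and for that one $p_i\le N$.

We can therefore choose, recursively, $j_t=\sigma(M_1,\dots,M_{t-1})$, a $j_t$-average $u_t$ of $(v_i)$, and $M_t=M(u_t)$. The sequence $(M_t)$ is special. As in \eqref{norming}, there is $f_t\in W_{j_t}$ supported in $\supp u_t'\subset M_t$ with $f_t(u_t')\ge c/2$. The $j_t$ are distinct, so by Remark \ref{again} some subsequence $(u_t)_{t\in P}$ is a RIS, with $j_t>N_t$ and intervals $I_t$ starting at $N_t+1$.

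Let $k\ge3$ be odd, and let $w=\frac{m_k}2\sum_{t\in P}a_tu_t$ be a $k$-average of this RIS. If $a_t>0$, then $j_t>N_t>k$. By ($\beta$) we have $m_k^{-1}\sum_{a_t>0}f_t\in W$, and so
\begin{equation}\label{big}
\norm{w'}\ge c/4 .
\end{equation}

\textbf{The upper estimate.} Take a non-zero $f\in W$ with a tree-analysis, and let $\mc C$ be the set of successors of the nodes in $\mc A_k$. The family $(f_\beta)_{\beta\in\mc C}$ is $\Sch_{2m_k}$-allowable, and its levels exceed $k$. By Lemma \ref{basic}(b),
\begin{equation}\label{fw2}
f(w'')\le\frac2{m_k}+\frac12\sum_ta_t\sum_{\beta\in\mc C}f_\beta(u_t'').
\end{equation}
Call $t$ \emph{exceptional} for $\gamma\in\mc A_k$ if some $\beta\in\suc(\gamma)$ has level $j_t$ and $f_\beta(u_t'')\ne0$. Let $(\widetilde M_s)$ be the special sequence used at $\gamma$. If $t$ is exceptional for $\gamma$, then the injectivity of $\sigma$ gives $\widetilde M_s=M_s$ for $s<t$, and $\supp f_\beta\subset\widetilde M_t$. As $u_t''$ vanishes on $M_t$, we have $\widetilde M_t\ne M_t$. Thus $t$ is the first place where the two sequences differ, and each $\gamma$ has at most one exceptional $t$.

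For each $\gamma$ with an exceptional $t\in P$, choose a point of $\supp f_\gamma\cap I_t$. By Lemma \ref{basic}(b) and \eqref{S}, these points form a set in $\Sch_{m_k-2}$. So the $t$ that are exceptional for some $\gamma$ have total weight at most $m_k^{-2}$. For them, the inner sum in \eqref{fw2} is at most $\norm{u_t}_{2m_k}\le1$.

For any other $t$ with $a_t>0$, the nodes of level $j_t$ contribute nothing to the inner sum. Since $j_t\ge k+2$, we have $2m_k\le m_{j_t-1}$, and Lemma \ref{basic}(d) bounds the inner sum by $2m_k^{-2}$. It follows that $\norm{w''}\le3/m_k$. For large $k$ this contradicts \eqref{big}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
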